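\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[textwidth=16cm, textheight=24cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\newtheorem*{assumption}{Assumption}

\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mA}{\mathfrak{m}_A}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\hook}{\,\lrcorner\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Apolar}{Apolar}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Grading local Artinian Gorenstein algebras by one substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compressed local Artinian Gorenstein algebra of socle degree $d=3$ or $4$ is
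isomorphic to its associated graded algebra. This is due to Elias and Rossi in
characteristic zero and to Jelisiejew in characteristic other than $2$ and $3$.
We give a short proof inside the algebra: one explicit correction of the generators
produces the grading. It requires only that $d-1$ be non-zero in the field, which
is sharp. The same correction leads to a short classification of algebras with Hilbert
function $(1,3,3,3,1)$. There are eleven types, except in characteristic $13$, where
there are twelve.
\end{abstract}
{\small\textbf{MSc classes:} 13H10 (Primary), 13E10, 13A30 (Secondary)}

\tableofcontents

\section{Introduction}

Isomorphisms of Artinian Gorenstein algebras are usually studied through Macaulay's
inverse systems, following Emsalem~\cite{Em}; see~\cite{Ia,IK} for the general theory.
Jelisiejew~\cite{Je} made the underlying group action explicit and used it to find
gradings and normal forms. This note gives simpler proofs of his principal results.

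Let $k$ be a field and let $(A,\mA)$ be a local Artinian Gorenstein $k$-algebra with
residue field $k$. Write $H_A(j)=\dim_k\mA^j/\mA^{j+1}$ for its Hilbert function and $d$
for its socle degree, so that $\mA^d\neq0=\mA^{d+1}$. The algebra is \emph{canonically
graded} if it is isomorphic to $\gr A=\bigoplus_j\mA^j/\mA^{j+1}$. We prove the
following.

\begin{enumerate}
\item The main statement is \cite[Proposition~1.1]{Je}, under a weaker assumption on $k$.

\begin{prop}\label{main}
Suppose that $H_A=(1,n,n,1)$ and $\operatorname{char}k\neq2$, or that
$H_A=\left(1,n,\binom{n+1}{2},n,1\right)$ and $\operatorname{char}k\neq3$. Then $A$ is
canonically graded.
\end{prop}

The field need not be algebraically closed. The case of socle degree four in
characteristic two is not covered by~\cite{Je}. Neither restriction on the
characteristic can be dropped, see Example~\ref{sharp}.

\item The extension to $t$-compressed algebras of any socle degree,
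\cite[Proposition~3.12]{Je}, follows from the same substitution, see
Proposition~\ref{tcomp}.

\item We reprove the classification of \cite[Example~3.27]{Je} and correct it in one
characteristic, see Remark~\ref{thirteen}.

\begin{prop}\label{eleven}
Let $k$ be algebraically closed, of characteristic other than $2$ and $3$. The local
Artinian Gorenstein $k$-algebras with Hilbert function $(1,3,3,3,1)$ fall into eleven
isomorphism types if $\operatorname{char}k\neq13$, and into twelve if
$\operatorname{char}k=13$. Representatives are listed in~\eqref{list}.
\end{prop}

\item The formulas of~\cite{Je} for the group action and its tangent spaces are
obtained by transposing Taylor's formula, see Proposition~\ref{formula}.
\end{enumerate}
We do not revisit the other examples of~\cite{Je}, nor its results on density.

Proposition~\ref{main} was discovered by Elias and Rossi, over algebraically closed
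fields of characteristic zero \cite[Theorem~3.3]{ER12}, \cite[Theorem~3.1]{ER15}. In
socle degree four they discard the terms of degree at most two of a dual generator.
They then remove the cubic term by a substitution, whose existence follows from a rank
computation for a structured block matrix. Jelisiejew treats socle degree three by his
formula for the group action and Euler's identity \cite[Example~2.16]{Je}. For socle
degree four he uses tangent spaces to orbits, the exponential map of a unipotent group
and an induction on the degree. Fels and Kaup~\cite{FK} find gradings in socle degree
at most three, in characteristic zero, by working with the algebra itself and its
bilinear form.

Our argument borrows from all three: the single substitution from Elias and Rossi, the
division by the degree from Jelisiejew's cubic example, and the intrinsic setting from
Fels and Kaup. Our contribution is to write the substitution down directly in $A$, by one
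formula for both socle degrees, and to read off the grading from it. We correct a set of
generators so that a fixed functional vanishes on all their products of length $d-1$.
For $d=3$ this is the classical construction of an isotropic complement. No inverse
system, group action, rank computation or induction is needed.

A reader interested only in Proposition~\ref{main} needs Lemma~\ref{dual} and the
proof that opens Section~\ref{sec:compressed}. The rest of Section~\ref{sec:prelim}
prepares for the other results, which occupy the remainder of Section~\ref{sec:appl}.

\section{Preliminaries and general results}\label{sec:prelim}

\subsection{Local Artinian Gorenstein algebras}\label{sec:AG}

The socle of $A$ is the line $\mA^d$. Fix a linear functional $f\colon A\to k$ which is
non-zero on it. Every non-zero ideal contains the socle, so the pairing
$(a,b)\mapsto f(ab)$ on $A$ is perfect.

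\begin{lem}\label{dual}
Suppose that $H_A(d-1)\geq H_A(1)$. Then $\mA^2$ and $\mA^{d-1}$ are orthogonal
complements of each other. Thus every functional on $A/\mA^{d-1}$ has the form
$a\mapsto f(ba)$ with $b\in\mA^2$.
\end{lem}

\begin{proof}
The product of the two ideals is zero, and
$\dim\mA^{d-1}=H_A(d-1)+1\geq H_A(1)+1=\dim A/\mA^2$.
\end{proof}

\subsection{The power series ring and its dual}\label{sec:dual}

Let $S=k[[\alpha_1,\ldots,\alpha_n]]$, with maximal ideal $\mm$, and let $S_j$ be its
space of forms of degree $j$. Let $P_{\leq j}$ be the space of functionals on $S$ that
vanish on $\mm^{j+1}$, and put $P=\bigcup_jP_{\leq j}$. The basis of $P$ dual to the
monomials $\alpha^{\mathbf a}$ is written $x^{[\mathbf a]}$, so that elements of $P$ have
degrees and leading forms. For $\delta\in S$ and $f\in P$ put
$(\delta\hook f)(\sigma)=f(\delta\sigma)$. The algebra $\Apolar(f)=S/\Ann(f)$ is
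Gorenstein of socle degree $\deg f$, and $f$ descends to a functional on it as in
Section~\ref{sec:AG}. Every $A$ with $H_A(1)\leq n$ arises in this way, by pulling its
functional back to $S$.

Let $\GG$ be the group of maps $\sigma\mapsto u\varphi(\sigma)$, where $u\in S$ is a unit
and $\varphi$ is an automorphism of $S$. It acts on $P$ by precomposition. The subgroup
$\GG^+$ is defined by $u\in1+\mm$ and $\varphi(\alpha_i)-\alpha_i\in\mm^2$. We recall a
standard fact, see~\cite{Em}.

\begin{lem}\label{orbit}
If $\Apolar(f)$ has embedding dimension $n$, then $\Apolar(f')\simeq\Apolar(f)$ if and
only if $f'\in\GG\cdot f$.
\end{lem}

\begin{proof}
The annihilator of $\sigma\mapsto f(u\varphi(\sigma))$ is $\varphi^{-1}(\Ann f)$.
Conversely, an isomorphism $\Apolar(f')\to\Apolar(f)$ lifts to an endomorphism $\varphi$
of $S$, which is invertible because it is so on $\mm/\mm^2$. Then $f'$ and
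$f\circ\varphi$ give perfect pairings on the same algebra, so they differ by a unit.
\end{proof}

\subsection{Automorphisms and derivations}

This subsection recovers \cite[Propositions~2.9, 2.10 and 2.18]{Je} and is not used
later. Give $P$ the product
$x^{[\mathbf a]}x^{[\mathbf b]}=\binom{\mathbf a+\mathbf b}{\mathbf a}x^{[\mathbf a+\mathbf b]}$.
Write $\partial_i=\partial/\partial\alpha_i$. The tangent space $\mathfrak gf$ consists
of the functionals $\sigma\mapsto f(v\sigma+\sum D_i\partial_i\sigma)$ with $v\in S$ and
$D_i\in\mm$.

\begin{prop}\label{formula}
Let $f\in P$ and $D_1,\ldots,D_n\in\mm$. If $\varphi(\alpha_i)=\alpha_i+D_i$, then
\[
f\circ\varphi=\sum_{\mathbf a}x^{[\mathbf a]}\,(D^{\mathbf a}\hook f),
\qquad
f\circ\sum_iD_i\partial_i=\sum_ix_i\,(D_i\hook f).
\]
Moreover $\mathfrak gf=S\hook f+\sum_i\mm\hook(x_if)$. An element $\sigma\in S$ is
orthogonal to $\mathfrak gf$ if and only if $\sigma\hook f=0$ and every
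$(\partial_i\sigma)\hook f$ is constant.
\end{prop}

\begin{proof}
Let $\partial^{[\mathbf a]}\alpha^{\mathbf b}=\binom{\mathbf b}{\mathbf a}\alpha^{\mathbf b-\mathbf a}$
be the Hasse derivative. The definition of the product says that
$(x^{[\mathbf a]}h)(\sigma)=h(\partial^{[\mathbf a]}\sigma)$ for $h\in P$. The two
formulas follow by applying $f$ to Taylor's formula
$\varphi(\sigma)=\sum D^{\mathbf a}\partial^{[\mathbf a]}\sigma$ and to
$\sum D_i\partial_i\sigma$. The Leibniz rule gives
$\delta\hook(x_if)=x_i(\delta\hook f)+(\partial_i\delta)\hook f$, whence the description
of $\mathfrak gf$. Finally, orthogonality means that $f(S\sigma)=0$ and
$f(\mm\,\partial_i\sigma)=0$ for all $i$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Compressed algebras and their generalisations}\label{sec:compressed}

\begin{proof}[Proof of Proposition~\ref{main}]
In both cases $d-1\neq0$ in $k$, we have $H_A(d-1)=n$, and
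$H_A(j)=\binom{n+j-1}{j}$ for $j\leq d-2$. Choose $f$ as in Section~\ref{sec:AG} and
generators $a_1,\ldots,a_n$ of $\mA$. The monomials of degree at most $d-2$ in the $a_i$
form a basis of $A/\mA^{d-1}$, so a functional on this quotient may take any prescribed
values on them. By Lemma~\ref{dual} there are $b_1,\ldots,b_n\in\mA^2$ such that
\begin{equation}\label{key}
f(b_iw)=\frac{f(a_iw)}{d-1}\qquad\text{for every monomial $w$ of degree $d-2$.}
\end{equation}
Let $V$ be the span of the elements $a_i-b_i$, and let $V^j$ be the span of the products
of $j$ elements of $V$.

Expand $(a_{i_1}-b_{i_1})\cdots(a_{i_{d-1}}-b_{i_{d-1}})$. The terms with at least two
factors $b$ lie in $\mA^{d+1}=0$. There are $d-1$ terms with one factor $b$, and
by~\eqref{key} the value of $f$ on each is $-f(a_{i_1}\cdots a_{i_{d-1}})/(d-1)$.
Together they cancel the term with no $b$. Hence $f(V^{d-1})=0$.

The maps $V^j\to\mA^j/\mA^{j+1}$ are onto, because $V$ generates $\mA$. They are also
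injective:
\begin{itemize}
\item for $j\leq d-2$, because $\dim V^j\leq\binom{n+j-1}{j}=H_A(j)$;
\item for $j=d-1$, because $f$ is zero on $V^{d-1}$ and injective on $\mA^d$;
\item for $j\geq d$, because $\mA^{j+1}=0$.
\end{itemize}
So $A=\bigoplus_jV^j$. Since $V^iV^j\subseteq V^{i+j}$, these maps form an isomorphism
of algebras $A\to\gr A$.
\end{proof}

The failure in small characteristic was observed in \cite[Example~3.15]{Je}. It can also
be seen inside the algebra.

\begin{example}[characteristic $d-1$]\label{sharp}
Let $\operatorname{char}k=p\in\{2,3\}$ and
$A=k[[\alpha,\beta]]/(\alpha^3,\ \beta^p-\alpha^2\beta^{p-1})$. The initial forms of the
two relations are a regular sequence, so $\gr A=k[\alpha,\beta]/(\alpha^3,\beta^p)$. Thus
$H_A$ is $(1,2,2,1)$ or $(1,2,3,2,1)$, and $d=p+1$. In $\gr A$ the $p$-th power of any
non-unit is homogeneous of degree $p$, because $2p>d$. In $A$ the power $\beta^p$ is a
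non-zero element of $\mA^{p+1}$. So $A\not\simeq\gr A$.
\end{example}

Following~\cite{Je}, we call a quotient $A$ of $S$ of socle degree $d$
\emph{$t$-compressed} if $H_A(j)=\dim S_j$ for $j\leq t$ and $H_A(d-1)=n$.

\begin{prop}\label{tcomp}
Let $f\in P$ have degree $d$. Suppose that $A=\Apolar(f)$ is $t$-compressed, where
$1\leq t\leq d-2$ and $t+1\neq0$ in $k$. Then $f+P_{\leq t+1}\subseteq\GG^+\cdot f$.
\end{prop}

\begin{proof}
Since $\Ann(f)\subseteq\mm^{t+1}$ and $t+1\leq d-1$, the elements of $P_{\leq t}$ are
functionals on $A/\mA^{d-1}$. By Lemma~\ref{dual}, $P_{\leq t}\subseteq\mm^2\hook f$.

Given $h\in P_{\leq t+1}$, choose $D_i\in\mm^2$ with
$D_i\hook f=\frac1{t+1}\,\alpha_i\hook h$ and put $\varphi(\alpha_i)=\alpha_i+D_i$. Let
$\sigma$ be a monomial of degree at least $t+1$. The terms of $\varphi(\sigma)$ with two
or more factors $D_i$ lie in $\sum D_i\mm^{t+1}$, on which $f$ vanishes. So Euler's
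identity gives
\[
f(\varphi(\sigma))=f(\sigma)+\sum_if(D_i\partial_i\sigma)
=f(\sigma)+\frac{\deg\sigma}{t+1}\,h(\sigma)=f(\sigma)+h(\sigma),
\]
where the last step uses $h(\sigma)=0$ for $\deg\sigma>t+1$. Thus
$r=f+h-f\circ\varphi$ lies in $P_{\leq t}$. So does $r\circ\varphi^{-1}$, which
therefore equals $v\hook f$ for some $v\in\mm^2$. Then
$(f+h)(\sigma)=f((1+v)\varphi(\sigma))$ for all $\sigma\in S$.
\end{proof}

For $d\geq3$ the range $t\leq d-2$ contains the range $t\leq\lfloor d/2\rfloor$
considered in~\cite{Je}.

\subsection{Socle degree four}

From now on we make the following assumption.
\begin{assumption}
The field $k$ is algebraically closed, of characteristic other than $2$ and $3$.
\end{assumption}

Let $f\in P$ have degree four and leading form $F$. The next lemma is a special case of
known results on symmetric Hilbert functions, see \cite[Chapter~1]{Ia}.

\begin{lem}\label{hilb}
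If one of $\Apolar(f)$ and $\Apolar(F)$ has $H(3)=n$, then they have the same Hilbert
function.
\end{lem}

\begin{proof}
Let $A=\Apolar(f)$. The value $H_{\Apolar(F)}(j)$ is the rank of the pairing
$(\gr A)_j\times(\gr A)_{4-j}\to k$ induced by $f$. So in either case
$H_A(3)\geq n\geq H_A(1)$. By Lemma~\ref{dual} and the equality $\mA^\perp=\mA^4$ we have
$(\mA^j)^\perp=\mA^{5-j}$ for $0\leq j\leq5$. Hence all these pairings are perfect.
\end{proof}

Consider the spaces
\[
Q_F=\{q\in S_2\mid F(qS_2)=0\},\qquad
K_F=\{\sigma\in S_3\mid\partial_i\sigma\in Q_F\text{ for all }i\}.
\]
The space $K_F$ occurs in~\cite{Je} as the cubic equations of a tangent space. Here it
describes the orbit directly.

\begin{prop}\label{four}
Let $f,f'\in P$ have degree four, leading forms $F,F'$, and apolar algebras with
$H(3)=n$. These algebras are isomorphic if and only if there are $s\in k^*$ and
$g\in\GL(S_1)$ such that $F'=sF\circ g$ and $f'$ agrees with $sf\circ g$ on $K_{F'}$.
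\end{prop}

\begin{proof}
By Lemma~\ref{hilb} the Hilbert functions are symmetric, so the algebras are
$1$-compressed. The orbit $\GG\cdot f$ is the union of the orbits
$\GG^+\cdot(sf\circ g)$. By Lemma~\ref{orbit} it suffices to show that $\GG^+\cdot f$
consists of the elements with leading form $F$ that agree with $f$ on $K_F$.

Take $u=1+v$ and $\varphi(\alpha_i)=\alpha_i+D_i$, with $v\in\mm$ and $D_i\in\mm^2$. This
element of $\GG^+$ does not change $f$ on $\mm^4$. For $\sigma\in S_3$ we have
\[
f(u\varphi(\sigma))-f(\sigma)=\sum_iF\big((D_i+\tfrac13v\alpha_i)\,\partial_i\sigma\big).
\]
As $v$ and the $D_i$ vary, the right-hand sides form a linear space of functionals on
$S_3$ with common kernel $K_F$. So they are exactly the functionals vanishing on $K_F$.
The terms of degree at most two can be changed at will, by Proposition~\ref{tcomp} with
$t=1$.
\end{proof}

\subsection{Hilbert function $(1,3,3,3,1)$}

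Let $S=k[[\alpha,\beta,\gamma]]$, with dual variables $x,y,z$. Let $(R,*)$ be a
three-dimensional commutative algebra, not necessarily local, and let $\lambda$ be a
functional for which the pairing $\lambda(a*b)$ is perfect. Identify $S_1$ with $R$ and
put
\begin{equation}\label{eval}
F(a_1a_2a_3a_4)=\lambda(a_1*a_2*a_3*a_4)\qquad\text{for }a_i\in S_1.
\end{equation}
The multiplication maps $S_j\to R$ are onto for $j\geq1$. So $\Apolar(F)$ has Hilbert
function $(1,3,3,3,1)$ and $Q_F=\ker(S_2\to R)$. This construction is known; see
\cite[Section~3]{FOS} for a recent account. Suitable $\lambda$ give three examples.
\begin{center}\small
\begin{tabular}{@{}lllll@{}}
$R$ & $\alpha,\ \beta,\ \gamma$ & $F$ & basis of $Q_F$ & basis of $K_F$\\ \midrule
$k\times k\times k$ & standard basis & $F_1=x^{[4]}+y^{[4]}+z^{[4]}$
 & $\alpha\beta,\alpha\gamma,\beta\gamma$ & $\alpha\beta\gamma$\\
$k[\varepsilon]/\varepsilon^2\times k$ & $(1,0),(\varepsilon,0),(0,1)$
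 & $F_2=x^{[3]}y+z^{[4]}$ & $\beta^2,\beta\gamma,\alpha\gamma$ & $\beta^3,\beta^2\gamma$\\
$k[\varepsilon]/\varepsilon^3$ & $1,\ \varepsilon^2,\ \varepsilon$
 & $F_3=x^{[3]}y+x^{[2]}z^{[2]}$ & $\beta^2,\beta\gamma,\alpha\beta-\gamma^2$
 & $\beta^3,\beta^2\gamma,\kappa$
\end{tabular}
\end{center}
Here $\kappa=\alpha\beta^2-2\beta\gamma^2$. In the first two rows $Q_F$ is spanned by
monomials, hence so is $K_F$, and these are found by inspection. In the last row the
listed cubics lie in $K_F$ and their $\beta$-derivatives span $Q_F$. Modulo them, any
element of $K_F$ involves only $\alpha$ and $\gamma$. It is then zero, since $Q_F$ has no
non-zero element in these two variables.

The list of quartics in the next lemma is known, and~\cite{Je} quotes it from the
literature, see \cite[Proposition~4.9]{CJN}. We include a proof, which also constrains
their symmetries. It uses a special case of Green's hyperplane restriction theorem
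\cite[Theorem~4.2.12]{BH}: \emph{if $B$ is a standard graded algebra over an infinite
field and $\dim B_j\leq j$, then $\ell B_{j-1}=B_j$ for a general $\ell\in B_1$.}

\begin{lem}\label{quartics}
Every quartic $F$ whose apolar algebra has Hilbert function $(1,3,3,3,1)$ is linearly
equivalent to some $F_i$. If $g\in\GL(S_1)$ and $F_j\circ g\in k^*F_i$, then $i=j$ and
$g(a)=u*\theta(a)$ for a unit $u$ and an automorphism $\theta$ of $R$.
\end{lem}

\begin{proof}
Let $B=\Apolar(F)$ and choose $\ell\in B_1$ with $\ell B_2=B_3$. By duality, both maps
$B_1\to B_2\to B_3$ given by $\ell$ are bijective. Define a product on $R=B_1$ by
$\ell\,(a*b)=ab$. It is commutative with unit $\ell$, and it is associative because
$\ell^2((a*b)*c)=abc$. The functional $\lambda(a)=F(\ell^3a)$ satisfies~\eqref{eval}, and
the pairing $\lambda(a*b)=F(\ell^2ab)$ is perfect. So $R$ is a product of local
Gorenstein algebras of dimension at most three, and is one of the algebras in the table.
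Two choices of $\lambda$ differ by a unit of $R$. Every unit is a fourth power $u^4$, so
the linear substitution $a\mapsto u*a$ absorbs this difference.

Now let $F_j\circ g\in k^*F_i$, so that $g$ maps $Q_{F_i}$ to $Q_{F_j}$. If $e\in S_1$ is
the unit of the $i$-th algebra, then $ab-e\,(a*b)\in Q_{F_i}$. Hence
$g(a)*g(b)=g(e)*g(a*b)$. The left-hand sides span the $j$-th algebra, so $u=g(e)$ is a
unit. Then $\theta=u^{-1}*g$ is an isomorphism of algebras.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{eleven}]
We show that the types are the apolar algebras of
\begin{equation}\label{list}
\begin{gathered}
F_1,\quad F_1+xyz,\\
F_2,\quad F_2+y^{[3]},\quad F_2+y^{[2]}z,\quad F_2+y^{[3]}+y^{[2]}z,\\
F_3,\quad F_3+yz^{[2]},\quad F_3+y^{[2]}z,\quad F_3+y^{[3]},\quad F_3+y^{[3]}+yz^{[2]},\\
\text{and, in characteristic $13$ only,}\quad F_3+y^{[2]}z+yz^{[2]}.
\end{gathered}
\end{equation}
By Lemmas~\ref{hilb} and~\ref{quartics} and Proposition~\ref{four}, the types correspond
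to pairs of a form $F=F_i$ and a functional $c=f|_{K_F}$. Here $c$ is identified with
$sc\circ g$ whenever $sF\circ g=F$. Homotheties $g$ multiply $c$ by arbitrary non-zero
scalars. We write $c_1,c_2,\ldots$ for the values of $c$ on the basis in the table.

\smallskip\noindent\textbf{The form $F_1$.}
The space $K_F$ is a line, so there are two types: $c=0$ and $c\neq0$.

\smallskip\noindent\textbf{The form $F_2$.}
The lines $k\beta$ and $k\gamma$ are ideals of $R$ preserved by its automorphisms. By
Lemma~\ref{quartics} every $g$ preserves them, so the vanishing of $c_1$ and that of
$c_2$ are invariants. The substitution
$(\alpha,\beta,\gamma)\mapsto(b\alpha,b^{-3}\beta,\gamma)$ fixes $F_2$ and multiplies
$(c_1,c_2)$ by $(b^{-9},b^{-6})$. Together with homotheties it rescales $c_1$ and $c_2$
independently. There are four types.

\smallskip\noindent\textbf{The form $F_3$.}
By Lemma~\ref{quartics}, $g$ is the product of a diagonal map
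$(\alpha,\gamma,\beta)\mapsto(\mu\alpha,\mu b\gamma,\mu b^2\beta)$ and a unipotent map
\[
\alpha\mapsto\alpha+a\gamma+r\beta,\qquad\gamma\mapsto\gamma+q\beta,\qquad\beta\mapsto\beta.
\]
The diagonal map multiplies $F_3$ by $\mu^4b^2$. It acts on $(c_1,c_2,c_3)$ by the
factors $(\nu b^2,\nu b,\nu)$, where $\nu=b^2/\mu$ is arbitrary. So any two of the $c_i$
can be rescaled independently.

Give $\alpha,\gamma,\beta$ the weights $0,1,2$. Then $F_3$ is supported in weight two,
and the unipotent map adds to a monomial only terms of higher weight. So it can change
$F_3$ only on $\alpha^3\gamma$ and $\alpha^4$, where the new values are $3a+q$ and
$4r+6a^2$. Thus it preserves $kF_3$ exactly when $q=-3a$ and $r=-\frac32a^2$. It sends
$\beta^2\gamma$ to $\beta^2\gamma+q\beta^3$ and $\kappa$ to
$\kappa+(a-4q)\beta^2\gamma+(r-2q^2)\beta^3$. Its action is therefore
\begin{equation}\label{action}
(c_1,c_2,c_3)\mapsto\left(c_1,\ \ c_2-3ac_1,\ \ c_3+13ac_2-\tfrac{39}{2}a^2c_1\right).
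\end{equation}
Each of the following three cases is invariant.
\begin{enumerate}
\item $c_1\neq0$. We can make $c_2=0$, and then reach $(1,0,0)$ or $(1,0,1)$. These are
inequivalent, since $13c_2^2+6c_1c_3$ is fixed by~\eqref{action} and only rescaled by
diagonal maps.
\item $c_1=0$ and $c_2\neq0$. If $13\neq0$ in $k$, we can make $c_3=0$ and get the single
type $(0,1,0)$. If $13=0$, then \eqref{action} fixes $c_3$, and we get the two types
$(0,1,0)$ and $(0,1,1)$.
\item $c_1=c_2=0$. We get the two types $(0,0,0)$ and $(0,0,1)$.
\end{enumerate}
In total there are $2+4+5$ types, or $2+4+6$ in characteristic $13$. The polynomials
in~\eqref{list} realise exactly these vanishing patterns of the $c_i$.
\end{proof}

\begin{remark}[characteristic $13$]\label{thirteen}
The matrix corresponding to~\eqref{action} in the arXiv text of \cite[Example~3.27]{Je}
has entries $-\frac92$ and $\frac{27}2$ where multiples of $13$ should stand. The cause
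appears to be a mixing of ordinary and divided powers. Here is a check in ordinary
powers. The derivation $x\mapsto0$, $y\mapsto-2z$, $z\mapsto x$ kills $F=x^3y+x^2z^2$ and
sends $y^2z$ to $xy^2-4yz^2$. Modulo the tangent vector
$y\,\partial_x^2F=6xy^2+2yz^2$, this is $-\frac{13}3yz^2$. The list of types
in~\cite{Je} is unaffected in all other characteristics allowed there. We claim no
priority for the corrected entries, which may already occur in the later
account~\cite{Je2}. Its introduction, however, still gives the count eleven for every
characteristic other than $2$ and $3$.
\end{remark}

\small
\begin{thebibliography}{ER15}

\bibitem[BH]{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition,
Cambridge University Press, 1998.

\bibitem[CJN]{CJN} G.~Casnati, J.~Jelisiejew and R.~Notari, Irreducibility of the
Gorenstein loci of Hilbert schemes via ray families, \emph{Algebra Number Theory}
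\textbf{9} (2015), 1525--1570.

\bibitem[Em]{Em} J.~Emsalem, G\'eom\'etrie des points \'epais, \emph{Bull. Soc. Math.
France} \textbf{106} (1978), 399--416.

\bibitem[ER12]{ER12} J.~Elias and M.~E.~Rossi, Isomorphism classes of short Gorenstein
local rings via Macaulay's inverse system, \emph{Trans. Amer. Math. Soc.} \textbf{364}
(2012), 4589--4604.

\bibitem[ER15]{ER15} J.~Elias and M.~E.~Rossi, Analytic isomorphisms of compressed local
algebras, \emph{Proc. Amer. Math. Soc.} \textbf{143} (2015), 973--987.

\bibitem[FK]{FK} G.~Fels and W.~Kaup, Nilpotent algebras and affinely homogeneous
surfaces, arXiv:1101.3088.

\bibitem[FOS]{FOS} C.~Flavi, W.~Obcowska and T.~Seynnaeve, Polynomials of minimal border
rank, arXiv:2606.23814.

\bibitem[Ia]{Ia} A.~Iarrobino, Associated graded algebra of a Gorenstein Artin algebra,
\emph{Mem. Amer. Math. Soc.} \textbf{107} (1994), no.~514.

\bibitem[IK]{IK} A.~Iarrobino and V.~Kanev, \emph{Power sums, Gorenstein algebras, and
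determinantal loci}, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem[Je]{Je} J.~Jelisiejew, Classifying local Artinian Gorenstein algebras,
arXiv:1511.08007.

\bibitem[Je2]{Je2} J.~Jelisiejew, \emph{Hilbert schemes of points and their
applications}, PhD thesis, University of Warsaw, 2017, arXiv:2205.10584.

\end{thebibliography}

\end{document}
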